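\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cle}{\lesssim}
\newcommand{\Ol}{O_{\mathrm{loc}}}
\newcommand{\bK}{\mathbf{K}}

\title{A Short Proof of the Point-Particle Gluing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Stavrov Allen's theorem that asymptotically Euclidean
solutions of the Einstein constraint equations can be scaled down and glued
into compact solutions of constant mean curvature. We superpose the two data
sets and correct the sum using one energy estimate, which serves for both
constraints. No weighted spaces and no elliptic theory on noncompact manifolds
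are needed. The ordinary and scaled point-particle limits are attained at the
rates $\e$ and $\e^{1/2}$, both faster than in the original theorem.
\end{abstract}
\maketitle

\section{The subject of this paper}

\subsection{The motivation}
Gralla and Wald \cite{GW} describe a small body in general relativity by a
family of space-times with two limits. At a fixed scale the body disappears
and a background remains; at the scale of the body the background disappears
and an isolated system remains. Stavrov Allen \cite{SA} constructed initial
data with these two limits. Her proof uses four families of weighted H\"older
spaces and, for each of the two constraints, a blow-up analysis with three
possible limit geometries. The purpose of this paper is to prove her theorem
without this machinery.

\subsection{The background on initial data}
Vacuum initial data with cosmological constant $\Lambda$ consist of a
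Riemannian $3$-manifold $(M,g)$ and a symmetric $2$-tensor $K$ satisfying the
momentum and Hamiltonian constraints
$$\dv K-d\tr K=0,\qquad R(g)-|K|^2+(\tr K)^2=2\Lambda .$$
The data are \emph{CMC} if $\tau:=\tr K$ is constant. In that case we put
$\mu:=K-\frac\tau3g$ and $\kappa:=\frac{\tau^2}{3}-\Lambda$. Then
$|K|^2-\Lambda=|\mu|^2+\kappa$, and the constraints read
\begin{equation}\label{CMC}
\dv\mu=0,\qquad R(g)-|\mu|^2+2\kappa=0 .
\end{equation}

\begin{defn}\label{AE}
Data $(M_0,g_0,K_0)$ on a connected manifold are \emph{asymptotically
Euclidean (AE)} if the complement of a compact set consists of $n\ge1$ ends,
each identified by coordinates $y$ with the exterior of a ball in $\R^3$, and
$$|\partial^k(g_0-\delta)|\le c_k|y|^{-1-k},\qquad
|\partial^kK_0|\le c_k|y|^{-2-k}\qquad(k\ge0).$$
\end{defn}

Adding a point $I_i$ to the $i$-th end, with chart $y/|y|^2$, gives a closed
manifold $\overline M_0$. If AE data are CMC, the decay forces $\tr K_0=0$.

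\subsection{The main example}
The model in \cite{GW,SA} is the Schwarzschild--de Sitter metric
$$\Big(1-\tfrac{\Lambda}{3}r^2-\tfrac{2m_0\e}{r}\Big)^{-1}dr^2+r^2d\omega^2 .$$
Here the contributions of the background and of the body are added, and both
are present at every radius. We imitate this in general. The sum will no
longer solve the constraints exactly, but its error comes from the interaction
of the two summands and is therefore small.

\subsection{The results}
As in \cite{SA}, the compact data $(M,g,K)$ are subject to two conditions.
\begin{description}
\item[{\sc CKVF assumption}] Every conformal Killing field of $(M,g)$ is zero.
\item[{\sc Injectivity assumption}] If
$\Delta_gv=(|K|_g^2-\Lambda)v$ on $M$, then $v=0$.
\end{description}

\begin{thm}\label{MAIN}
Let $(M,g,K)$ be smooth CMC vacuum data with cosmological constant $\Lambda$
on a closed, possibly disconnected manifold, satisfying the two assumptions
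above. Let $(M_0,g_0,K_0)$ be smooth AE CMC vacuum data with zero cosmological
constant and $n$ ends, and let $S_1,\dots,S_n\in M$ be distinct.

There is $\e_0>0$ such that for each $\e\in(0,\e_0)$ there are smooth compact
CMC vacuum data $(M_\e,g_\e,K_\e)$, with cosmological constant $\Lambda$, having
the following properties.
\begin{enumerate}
\item $M_\e$ is the $n$-fold connected sum of $M$ and $\overline M_0$ which
joins $S_i$ to $I_i$ for $1\le i\le n$.
\item \emph{(Ordinary limit.)} For compact
$\bK\subseteq M\smallsetminus\{S_1,\dots,S_n\}$ and small $\e$ there are
embeddings $i_\e:\bK\to M_\e$ such that, for every $k$,
$$\|i_\e^*g_\e-g\|_{C^k(\bK,g)}+\|i_\e^*K_\e-K\|_{C^k(\bK,g)}=O(\e).$$
\item \emph{(Scaled limit.)} For compact $\bK\subseteq M_0$ and small $\e$
there are embeddings $\iota_\e:\bK\to M_\e$ such that, for every $k$,
$$\|\e^{-2}\iota_\e^*g_\e-g_0\|_{C^k(\bK,g_0)}
+\|\e^{-1}\iota_\e^*K_\e-K_0\|_{C^k(\bK,g_0)}=O(\e^{1/2}).$$
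\end{enumerate}
\end{thm}

Theorem 1.1 of \cite{SA} has the rates $\e^{\nu/2}$ in (2) and $\e^{1-\nu/2}$
in (3), for a given $\nu\in(\frac32,2)$. Since $\e\le\e^{\nu/2}$ and
$\e^{1/2}\le\e^{1-\nu/2}$, Theorem \ref{MAIN} contains it for all such $\nu$
at once.

A related theorem of Hintz \cite{H} glues a small asymptotically flat data set
into a background with no local Killing initial data, by methods of geometric
singular analysis. It localizes the perturbation and gives full asymptotic
expansions, but it does not assert that the CMC condition is preserved.

\subsection{The gluing method}
We keep the outline of \cite{SA}, which goes back to Isenberg, Mazzeo and
Pollack \cite{IMP}: build approximate data, then repair them by the conformal
method \cite{BI}. The steps are carried out as follows.
\begin{itemize}
\item {\bf The approximate data.} In \cite{SA} one data set is switched to the
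other at distance $r\approx\sqrt\e$ from $S_i$. We add the two throughout
$\e\le r\le2$. The error in both constraints is then $O(\e/r^2)$, and so has
size $\e$ in $L^{6/5}$, the dual of the Sobolev space exponent $6$. The ansatz
is the composite expansion of matched asymptotics \cite{VD}. It is an explicit
instance of the first step in \cite{H}, which also has no intermediate gluing
scale.
\item {\bf The linear estimate.} Both linearized equations have the form
$A^*A+V$ with $A$ of first order and $V$ bounded below. We extend fields across
the holes in $M$, and a single compactness argument on $M$ then bounds the
inverse from $L^{6/5}$ to $L^6$. Joyce \cite{J} used uniform Sobolev
inequalities in this way for the Yamabe equation on connected sums. Extension
across small holes, after subtracting a constant or a rigid motion, is a
standard device for perforated domains \cite{RT,OSY}; we subtract conformal
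Killing fields.
\item {\bf The nonlinear equation.} Interior estimates at the single scale
$\e$ turn an $L^6$ bound into a sup bound at the cost of a factor $\e^{-1/2}$.
The error is small enough to afford this, so the contraction argument can be
run among continuous functions.
\end{itemize}
No result of \cite{SA} is used. We quote only standard Sobolev and elliptic
theory \cite{GT,Mo} and the two classical facts in Section \ref{facts}.

\subsection{The organization of the paper}
After {\sc A List of Notational Conventions}, the section {\sc The Approximate
Data} constructs the superposition and bounds its error. The linear estimate
is proved in {\sc Unweighted Function Spaces}, and it is applied in
{\sc Repairing the Momentum Constraint} and {\sc The Lichnerowicz Equation}.

\section{A List of Notational Conventions}
\begin{itemize}
\item The parameter $\e$ is always sufficiently small. We write $a\cle b$ if
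$a\le Cb$ with $C$ independent of $\e$, of the point, and of the field being
estimated.
\item $\delta$ is the Euclidean metric, $\Delta=\dv\nabla$, and
$S=\{S_1,\dots,S_n\}$. The union of the open geodesic balls of radius $s$ about
the points of $S$ is $B_s$.
\item $\D X$ is the trace-free symmetric part of $\nabla X$, for a $1$-form
$X$. Its adjoint on trace-free symmetric tensors is $\D^*=-\dv$, and its kernel
consists of the duals of conformal Killing fields. Multiplying the metric by a
constant does not change $\D$.
\item From Section \ref{super} on, unlabelled operators, point-wise norms and
$L^p$ norms $\|\cdot\|_p$ refer to the approximate metric $\gamma$ on $M_\e$.
Tensors and their partial derivatives in coordinates are measured with $\delta$.
\end{itemize}

\section{The Approximate Data}

\subsection{The topological gluing}
The scaling $(g,K,\Lambda)\mapsto(c^2g,cK,c^{-2}\Lambda)$ preserves the
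constraints and our assumptions. Scaling either data set by a fixed constant
affects Theorem \ref{MAIN} only by multiplying $\e$ by a constant. We scale
$M$ up and $M_0$ down, so that
\begin{itemize}
\item normal coordinates $x$ at the $S_i$ are defined on disjoint balls
$|x|<3$, on which $|g-\delta|\le\frac14$;
\item the coordinates $y$ of the ends are defined for $|y|>\frac12$, and
$|g_0-\delta|\le\frac14$ there.
\end{itemize}
Remove the sets $|x|\le\e/2$ from $M$ and the sets $|y|\ge3/\e$ from $M_0$.
Identify what remains of the $i$-th ball with what remains of the $i$-th end by
$x=\e y$. The result is the connected sum $M_\e$ of Theorem \ref{MAIN}(1). The
natural inclusions are the embeddings $i_\e$ and $\iota_\e$, and we omit them
from the notation.

We call the $n$ annuli $\e\le|x|\le2$ the \emph{necks}. Put $r=|x|$ on the
necks, $r=2$ on the rest of $M$, and $r=\e$ on the rest of $M_0$.

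\subsection{The superposition}\label{super}
The pair $\hat g:=\e^2g_0$, $\hat\mu:=\e K_0$ solves \eqref{CMC} with
$\kappa=0$. Its components in the coordinates $x$ are $(g_0)_{ij}(x/\e)$ and
$\e^{-1}(K_0)_{ij}(x/\e)$. On the necks, write $T=O_r(w)$ if
$|\partial^kT|\cle r^{-k}w$ for each $k\ge0$. Then
\begin{equation}\label{sizes}
g-\delta=O_r(r^2),\quad \mu=O_r(1),\quad
\hat g-\delta=O_r(\e/r),\quad\hat\mu=O_r(\e/r^2).
\end{equation}
Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$. The cut-offs $\alpha:=\chi(r)$ and $\beta:=1-\chi(r/\e)$ are
$O_r(1)$. On the necks define
$$\gamma:=\delta+\beta(g-\delta)+\alpha(\hat g-\delta),\qquad
m:=\beta\mu+\alpha\hat\mu .$$
This pair extends smoothly by $(g,\mu)$ where $r=2$ and by $(\hat g,\hat\mu)$
where $r=\e$. On the necks $|\gamma-\delta|\le\frac12$, so $\gamma$ is a metric.
Let $\mu_\e$ be the $\gamma$-trace-free part of $m$. By \eqref{sizes},
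\begin{equation}\label{close}
\gamma-g=O_r(\e/r)\ \text{ for }r\ge2\e,\qquad |\mu_\e|\cle1+\e r^{-2}.
\end{equation}
The set $\{r=\e\}$ has volume $O(\e^3)$, and integration in $r$ gives
\begin{equation}\label{mu}
\|\mu_\e\|_3\cle1,\qquad\|\mu_\e\|_\infty\cle\e^{-1}.
\end{equation}

\subsection{The two point-particle limits}\label{views}
We treat both limits at once by means of the following notation.
$$\begin{array}{l|cccccc}
&\Omega&\bar g&\bar\mu&\bar\kappa&\lambda&\eta=\e\lambda^{-1/2}\\ \hline
\text{ordinary}&M\smallsetminus S&g&\mu&\kappa&1&\e\\
\text{scaled}&M_0&g_0&K_0&0&\e&\e^{1/2}
\end{array}$$
In either row $(\bar g,\bar\mu,\bar\kappa)$ solves \eqref{CMC}. Write
$T=\Ol(t)$ if $\|T\|_{C^k(\bK,\bar g)}\cle t$ for each $k$ and each compact
$\bK\subseteq\Omega$. Then
\begin{equation}\label{limits}
(\gamma',\mu',\kappa'):=(\lambda^{-2}\gamma,\lambda^{-1}\mu_\e,\lambda^2\kappa)
=(\bar g,\bar\mu,\bar\kappa)+\Ol(\e).
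\end{equation}
In the ordinary case this follows from \eqref{sizes}, because $\beta=1$ on
$\bK$ for small $\e$. In the scaled case $\alpha=1$ on $\bK$, and the
$y$-components of $\e^{-2}\gamma-g_0$ and $\e^{-1}m-K_0$ are
$$(1-\chi(|y|))\,(g-\delta)_{ij}(\e y)\quad\text{and}\quad
\e\,(1-\chi(|y|))\,\mu_{ij}(\e y).$$
In both cases $\bar\mu$ is $\bar g$-trace-free, so passing from $m$ to $\mu_\e$
preserves the estimate.

We also note that $(M_\e,\e^{-2}\gamma)$ has \emph{uniformly bounded geometry}:
every point is the center of a coordinate ball of a fixed radius in which the
metric is uniformly positive definite and has uniformly bounded derivatives.
On the necks use the coordinates $y$ and \eqref{sizes}. Elsewhere use
\eqref{limits}, with finitely many fixed charts of $M_0$ and finitely many
fixed charts of $M$ dilated by $1/\e$.

\subsection{The violation of the constraints}
Put
$$E:=R(\gamma)-|\mu_\e|^2+2\kappa,\qquad J:=\dv\mu_\e .$$

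\begin{prop}\label{error}
We have $|E|+|J|\cle\e r^{-2}$ on $M_\e$.
\end{prop}

\begin{proof}
Off the necks $J=0$, while $E=0$ where $r=2$ and $E=2\kappa$ where $r=\e$.

On a neck, for a pair $z=(h,p)$ of symmetric tensors with $|h|\le\frac12$, let
$$\Phi(z):=\big(R(\delta+h)-|p^\circ|^2,\ \dv p^\circ\big),$$
where the trace-free part $p^\circ$, the norm and the divergence are taken with
respect to $\delta+h$. The components of $\Phi(z)$ are sums of terms of the
types $\partial^2h$, $\partial h\,\partial h$, $p\,p$, $\partial p$ and
$p\,\partial h$, with coefficients that are smooth functions of $h$. Hence
$$r^2\Phi(z)=\Psi(jz),\qquad
jz:=(h,\ r\partial h,\ r^2\partial^2h,\ rp,\ r^2\partial p),$$
for a fixed smooth function $\Psi$ with $\Psi(0)=0$.

Take $z_1=(g-\delta,\mu)$, $z_0=(\hat g-\delta,\hat\mu)$ and
$z=\beta z_1+\alpha z_0$, and put $a=jz_1$, $b=jz_0$. The constraints say that
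$\Phi(z_1)=(-2\kappa,0)$ and $\Phi(z_0)=0$. Therefore
$$r^2(E,J)=\big[\Psi(jz)-\Psi(a+b)\big]+\big[\Psi(a+b)-\Psi(a)-\Psi(b)\big].$$
By \eqref{sizes} we have $|a|\cle r$ and $|b|\cle\e/r$, and all arguments of
$\Psi$ stay in a fixed compact convex set on which $|h|\le\frac12$. Since
$1-\beta$ is supported in $r\le2\e$ and $1-\alpha$ in $r\ge1$,
$$|a+b-jz|\le\big|j\big((1-\beta)z_1\big)\big|+\big|j\big((1-\alpha)z_0\big)\big|
\cle\e .$$
So the first bracket is $O(\e)$. The second bracket equals
$$\int_0^1\!\!\int_0^1D^2\Psi(t_1a+t_2b)(a,b)\,dt_1\,dt_2=O(|a||b|)=O(\e).
\qedhere$$
\end{proof}

\section{Unweighted Function Spaces}
We measure solutions and sources on $M_\e$ by the norms
$$\|u\|_\diamond:=\|u\|_6+\e^{1/2}\|u\|_\infty,\qquad
\|f\|_*:=\|f\|_{6/5}+\e^{5/2}\|f\|_\infty .$$
Since $r^{-12/5}$ is integrable in three dimensions, Proposition \ref{error}
gives
\begin{equation}\label{EJ}
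\|E\|_*+\|J\|_*\cle\e .
\end{equation}
Throughout this section $A$ denotes either $d$ acting on functions or $\D$
acting on $1$-forms.

\subsection{Korn's inequality}\label{facts}
We use two classical facts, both trivial when $A=d$.
\begin{itemize}
\item On a compact Riemannian $3$-manifold $(N,h)$ with smooth, possibly empty
boundary, Korn's inequality holds \cite[Corollary 1.2]{D}:
\begin{equation}\label{korn}
\|u\|_{H^1(N)}\le C\big(\|A_hu\|_{L^2(N)}+\|u\|_{L^2(N)}\big).
\end{equation}
\item On a connected Riemannian $3$-manifold, a solution of $A_hu=0$ is smooth
and is determined by its $2$-jet at any one point \cite{Ge}. On a Euclidean
domain it is a polynomial of degree at most two (Liouville).
\end{itemize}

If $q$ is a continuous seminorm on $H^1(N)$ which is a norm on $\ker A_h$, then
\begin{equation}\label{kornq}
\|u\|_{H^1(N)}\le C\big(\|A_hu\|_{L^2(N)}+q(u)\big).
\end{equation}
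Indeed, otherwise there are unit vectors in $H^1$ along which the right side
tends to zero. A subsequence converges in $L^2$ by Rellich's lemma, and then in
$H^1$ by \eqref{korn}. Its limit is a non-zero element of $\ker A_h$ on which
$q$ vanishes, which is impossible.

To change metrics, let $h'$ be uniformly equivalent to $h$ on $U\subseteq N$.
Then $|(A_{h'}-A_h)u|\le C(|h'-h||\nabla^hu|+|\nabla^hh'||u|)$ on $U$. The
embedding $H^1\subset L^6$ gives
\begin{equation}\label{compare}
\|(A_{h'}-A_h)u\|_{L^2(U)}\le
C\big(\|h'-h\|_{L^\infty(U)}+\|\nabla^hh'\|_{L^3(U)}\big)\|u\|_{H^1(N,h)},
\end{equation}
with $C$ depending only on $(N,h)$ and the constant of equivalence.

\subsection{Filling in the holes}

\begin{prop}\label{fill}
There is a constant $L\ge2$ with the following property. Every
$u\in H^1(M_\e)$ agrees on $\{r\ge L\e\}$ with some $\tilde u\in H^1(M)$, and
$$\|\tilde u\|_{H^1(M,g)}+\|u\|_6\cle\|Au\|_2+\|u\|_2 .$$
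\end{prop}

\begin{proof}
Let $T$ be the Euclidean annulus $1\le|x|\le2$, and let $\Pi$ be the
$L^2(T)$-orthogonal projection onto $\ker A_\delta$. By \eqref{kornq} with
$q(v)=\|\Pi v\|_{L^2(T)}$,
$$\|v-\Pi v\|_{H^1(T)}\le C\|A_\delta v\|_{L^2(T)} .$$
Extend $v-\Pi v$ to the ball $|x|\le2$ by a bounded $H^1$ extension operator,
and add back the polynomial $\Pi v$. The result $\tilde v$ extends $v$ and
satisfies $\|A_\delta\tilde v\|_{L^2(|x|<1)}\le C\|A_\delta v\|_{L^2(T)}$. This
inequality is invariant under dilations. Put $s=L\e$ and
$T_s=\{s\le r\le2s\}$. Applying the construction at each $S_i$, we extend
$u|_{\{r\ge s\}}$ to $\tilde u\in H^1(M)$ with
\begin{equation}\label{ext}
\|A_\delta\tilde u\|_{L^2(B_s,\delta)}\le C\|A_\delta u\|_{L^2(T_s,\delta)} .
\end{equation}

Let $Z=\|\tilde u\|_{H^1(M,g)}$. In this paragraph $2s\le1$, the norms on
subsets of $M$ use $g$, and $C$ is independent of both $L$ and $\e$. We apply
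\eqref{compare} with $h=g$. For $h'=\delta$ on $B_{2s}$ the factor in
parentheses is at most $Cs^2$, by \eqref{sizes}. For $h'=\gamma$ on
$M\smallsetminus B_s$ it is at most $C\e/s=C/L$, by \eqref{close}. Using also
\eqref{ext}, and H\"older's inequality on $B_s$, we obtain
\begin{align*}
\|A_g\tilde u\|_{L^2(B_s)}&\le C\|A_gu\|_{L^2(T_s)}+Cs^2Z,\\
\|A_gu\|_{L^2(M\smallsetminus B_s)}&\le C\|Au\|_2+CL^{-1}Z,\\
\|\tilde u\|_{L^2(M)}&\le C\|u\|_2+CsZ .
\end{align*}
Korn's inequality on $(M,g)$ now gives
$$Z\le C(\|Au\|_2+\|u\|_2)+C(L^{-1}+s)Z .$$
Fix $L$ large and then take $\e$ small, so that the last term is absorbed. This
bounds $Z$, and hence also the $L^6$ norm of $u$ on $\{r\ge s\}$.

It remains to bound $u$ on $N=\{r\le2s\}$. As subsets of $M_0$, neither $N$ nor
$T_s=\{L\le|y|\le2L\}$ depends on $\e$, and $N$ is compact and connected. A
solution of $A_{g_0}u=0$ on $N$ which vanishes on $T_s$ is zero, so
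\eqref{kornq} holds on $(N,g_0)$ with $q(u)=\|u\|_{L^6(T_s)}$. By
\eqref{limits} and \eqref{compare} it holds, with a uniform constant, for
$\e^{-2}\gamma$ in place of $g_0$. Thus
$$\|u\|_{L^6(N)}\cle\|Au\|_{L^2(N)}+\|u\|_{L^6(T_s)}$$
for the metric $\e^{-2}\gamma$. When the metric is multiplied by $c^2$, all three
terms are multiplied by the same factor: $c^{1/2}$ for functions and $c^{-1/2}$
for $1$-forms. So the inequality holds for $\gamma$ too, and its last term has
already been bounded.
\end{proof}

\subsection{The uniform elliptic estimate}
The two operators to be inverted are
$$P=\D^*\D\ \text{ on $1$-forms},\qquad
P=-\Delta+|\mu_\e|^2+\kappa\ \text{ on functions}.$$
Both are formally self-adjoint and strongly elliptic. Both have the form
$A^*A+V$, where $-|\kappa|\le V\cle\e^{-2}$ by \eqref{mu}. Let $P_g$ be the
corresponding operator for $(M,g,\mu)$. Its kernel is trivial: in the first
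case by integration by parts and the {\sc CKVF assumption}, and in the second
case by the {\sc Injectivity assumption}.

\begin{thm}\label{linear}
The operator $P:W^{2,6}(M_\e)\to L^6(M_\e)$ is invertible, and
$$\|u\|_\diamond+\|Au\|_2+\e^{3/2}\|Au\|_\infty\cle\|Pu\|_*$$
whenever $u\in W^{2,6}(M_\e)$ and $Pu$ is bounded.
\end{thm}

\begin{proof}
Integration by parts gives
$\|Au\|_2^2\le\|Pu\|_{6/5}\|u\|_6+|\kappa|\,\|u\|_2^2$. Combining this with
Proposition \ref{fill} and Young's inequality, we get
\begin{equation}\label{garding}
\|\tilde u\|_{H^1(M,g)}+\|u\|_6+\|Au\|_2\cle\|Pu\|_{6/5}+\|u\|_2 .
\end{equation}

We claim that $\|u\|_2\cle\|Pu\|_{6/5}$. If not, there are $\e_j\to0$ and $u_j$
on $M_{\e_j}$ with $\|u_j\|_2=1$ and $\|Pu_j\|_{6/5}\to0$. By \eqref{garding},
a subsequence of $\tilde u_j$ converges to some $v$, weakly in $H^1(M)$ and
strongly in $L^2(M)$. The set $\{r\le L\e_j\}$ has volume $O(\e_j^3)$, so
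$$\|u_j\|_{L^2(r\le L\e_j)}\cle\e_j\|u_j\|_6\to0 .$$
Hence $v\ne0$. If $\psi$ is smooth and compactly supported in
$M\smallsetminus S$, then \eqref{limits} gives
$$\int_M\langle v,P_g\psi\rangle=\lim\int_{M_{\e_j}}\langle u_j,P\psi\rangle
=\lim\int_{M_{\e_j}}\langle Pu_j,\psi\rangle=0 .$$
Such $\psi$ are dense in $H^1(M)$, because $\chi(|x|/t)$ has $H^1$ norm
$O(t^{1/2})$. So $v\in H^1(M)$ is a weak, hence smooth, solution of $P_gv=0$ on
all of $M$. This contradiction proves the claim.

In particular $P$ is injective. Being elliptic and self-adjoint on a closed
manifold, it is invertible. The claim and \eqref{garding} also give
$$\|u\|_6+\|Au\|_2\cle\|Pu\|_{6/5}.$$

Finally, the operator $\e^2P$ equals $A^*A+\e^2V$ in the metric $\e^{-2}\gamma$.
This metric has uniformly bounded geometry, and $\e^2V$ is uniformly bounded.
Apply the interior $W^{2,6}$ estimate and the embedding $W^{2,6}\subset C^1$ on
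a coordinate ball of fixed radius about any point. Written in terms of
$\gamma$, the result is
$$\|u\|_\infty+\e\|Au\|_\infty\cle\e^2\|Pu\|_\infty+\e^{-1/2}\|u\|_6 .$$
Multiplying by $\e^{1/2}$ completes the proof.
\end{proof}

\section{Repairing the Momentum Constraint}
Let $X$ be the solution of $\D^*\D X=J$; it is smooth. The tensor
$$\sigma:=\mu_\e+\D X$$
is trace-free, and $\dv\sigma=J-\D^*\D X=0$. Put $G:=|\sigma|^2-|\mu_\e|^2$.

\begin{prop}\label{momentum}
We have $\|G\|_*\cle\e$. In both cases of Section \ref{views},
$$\sigma':=\lambda^{-1}\sigma=\bar\mu+\Ol(\eta).$$
\end{prop}

\begin{proof}
Theorem \ref{linear} and \eqref{EJ} give
$$\|X\|_6+\|\D X\|_2\cle\e,\qquad\|\D X\|_\infty\cle\e^{-1/2},$$
and so $\|\D X\|_3\cle\e^{1/2}$ by interpolation. Since
$G=\langle2\mu_\e+\D X,\D X\rangle$, it follows from \eqref{mu} that
$$\|G\|_{6/5}\le\|2\mu_\e+\D X\|_3\,\|\D X\|_2\cle\e,\qquad
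\|G\|_\infty\cle\e^{-3/2}.$$
This is the first assertion.

The $1$-form $X':=\lambda^{-1}X$ has $L^6(\gamma')$ norm
$\lambda^{-1/2}\|X\|_6\cle\eta$. The tensor $\sigma'=\mu'+\D X'$ is
divergence-free, so by \eqref{limits}
$$\D_{\gamma'}^*\D_{\gamma'}X'=\dv_{\gamma'}\mu'=\Ol(\e).$$
The metrics $\gamma'$ converge smoothly on compact subsets of $\Omega$. Interior
elliptic estimates therefore give $X'=\Ol(\eta)$, and the second assertion
follows.
\end{proof}

\section{The Lichnerowicz Equation}
For a smooth function $\phi>0$ define
\begin{equation}\label{data}
g_\e:=\phi^4\gamma,\qquad K_\e:=\phi^{-2}\sigma+\tfrac\tau3\phi^4\gamma .
\end{equation}
These data have mean curvature $\tau$ and satisfy the momentum constraint. They
satisfy the Hamiltonian constraint with cosmological constant $\Lambda$ exactly
when
\begin{equation}\label{lich}
8\Delta\phi=R(\gamma)\phi-|\sigma|^2\phi^{-7}+2\kappa\phi^5;
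\end{equation}
see \cite{BI}.

\begin{prop}\label{solve}
Equation \eqref{lich} has a smooth positive solution $\phi=1+u$ with
$\|u\|_\diamond\cle\e$.
\end{prop}

\begin{proof}
Substitute $R(\gamma)=E+|\mu_\e|^2-2\kappa$ and $|\sigma|^2=G+|\mu_\e|^2$. With
$P=-\Delta+|\mu_\e|^2+\kappa$, the equation becomes $8Pu=F(u)$, where
$$F(u):=G\phi^{-7}-E\phi-|\mu_\e|^2(\phi-\phi^{-7}-8u)
-2\kappa(\phi^5-\phi-4u).$$
The two expressions in parentheses vanish to second order at $u=0$.

Let $\mathcal B$ be the closed ball $\|u\|_\diamond\le\e^{3/4}$ in $C^0(M_\e)$.
Its elements satisfy $|u|\le\e^{1/4}$, so for $u,v\in\mathcal B$
$$|F(u)-F(v)|\cle\big(|G|+|E|+\e^{1/4}(1+|\mu_\e|^2)\big)\,|u-v| .$$
For any continuous $w$, Proposition \ref{momentum} and \eqref{EJ} give
$$\|(|G|+|E|)w\|_*\cle\e\|w\|_\infty\le\e^{1/2}\|w\|_\diamond,$$
while H\"older's inequality and \eqref{mu} give
$$\|(1+|\mu_\e|^2)w\|_*\cle\|1+|\mu_\e|^2\|_{3/2}\|w\|_6+\e^{1/2}\|w\|_\infty
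\cle\|w\|_\diamond .$$
Also $\|F(0)\|_*=\|G-E\|_*\cle\e$. By Theorem \ref{linear}, the map
$\mathcal T:=\frac18P^{-1}F$ therefore satisfies
$$\|\mathcal Tu-\mathcal Tv\|_\diamond\cle\e^{1/4}\|u-v\|_\diamond,\qquad
\|\mathcal T0\|_\diamond\cle\e .$$
For small $\e$ it maps $\mathcal B$ to itself with Lipschitz constant at most
$\frac12$. Its fixed point obeys
$\|u\|_\diamond\le2\|\mathcal T0\|_\diamond\cle\e$. Finally
$u\in W^{2,6}\subset C^{1,1/2}$ and $\phi\ge\frac12$, so $\phi$ is smooth by
Schauder theory.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
With this $\phi$, the data \eqref{data} are smooth CMC solutions of the
constraints on $M_\e$. It remains to check (2) and (3), which correspond to the
two cases of Section \ref{views}.

Multiplied by $\lambda^2$, equation \eqref{lich} reads
$8\Delta_{\gamma'}u=f(\cdot,u)$, where
$$f(\cdot,t):=R(\gamma')(1+t)-|\sigma'|^2_{\gamma'}(1+t)^{-7}+2\kappa'(1+t)^5 .$$
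The triple $(\bar g,\bar\mu,\bar\kappa)$ solves \eqref{CMC}, so \eqref{limits}
and Proposition \ref{momentum} give $f(\cdot,0)=\Ol(\eta)$. They also show that
$$f(\cdot,u)=f(\cdot,0)+f_1(\cdot,u)\,u,$$
where $f_1$ and each of its derivatives are bounded, uniformly in $\e$, on
$\bK\times[-\frac12,\frac12]$ for every compact $\bK\subseteq\Omega$.

The $L^6(\gamma')$ norm of $u$ is $\lambda^{-1/2}\|u\|_6\cle\eta$. Hence
$\Delta_{\gamma'}u$ is $O(\eta)$ in $L^6$ on compact sets. By the interior
$W^{2,6}$ estimate, $u$ is $O(\eta)$ in $C^{1,1/2}$ on compact sets. If $u$ is
$O(\eta)$ in $C^{k,1/2}$ on all compact sets, then so is $f(\cdot,u)$, and the
interior Schauder estimate raises $k$ to $k+2$. Thus $\phi=1+\Ol(\eta)$, and
\begin{align*}
\lambda^{-2}g_\e&=\phi^4\gamma'=\bar g+\Ol(\eta),\\
\lambda^{-1}K_\e&=\phi^{-2}\sigma'+\tfrac{\lambda\tau}{3}\phi^4\gamma'
=\bar\mu+\tfrac{\lambda\tau}{3}\bar g+\Ol(\eta).
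\end{align*}
For $\lambda=1$ and $\eta=\e$ this is (2). For $\lambda=\e$ and $\eta=\e^{1/2}$
it is (3).
\end{proof}

\end{document}
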